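\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{On the recognition problem for quasi-Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is called quasi-Cayley if its automorphism group contains a sharply transitive set of permutations.
We prove that recognizing quasi-Cayley graphs is NP-complete, even among connected vertex-transitive graphs of
bounded valency. So is the problem of deciding whether a transitive solvable group contains a sharply transitive set.
Moreover, it is NP-hard to approximate the least size of a transitive set of automorphisms within any constant factor.
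\end{abstract}

\maketitle

\section{Introduction}

A set $S$ of permutations of a finite set $\Omega$ is {\it transitive} if for any $x,y\in\Omega$ some element of $S$
takes $x$ to $y$. In this case $|S|\ge|\Omega|$, and equality holds exactly when that element is always unique; then
$S$ is {\it sharply transitive}. A sharply transitive set is the same as the set of rows of a Latin square, and
a sharply transitive set that is a group is a regular group.\medskip

By a theorem of Sabidussi~\cite{Sab}, a graph is a Cayley graph if and only if its automorphism group contains a regular
subgroup. It is {\it quasi-Cayley} if its automorphism group contains a sharply transitive set. These graphs were
introduced by Gauyacq~\cite{Gau}. They are the Cayley graphs of loops in the following sense: the vertex set carries a
loop structure all of whose left multiplications are automorphisms. The same class appears in~\cite{SVW} under the name
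of uniformly vertex-transitive graphs. It lies strictly between the classes of Cayley graphs and of vertex-transitive
graphs.\medskip

The {\it recognition problem} for quasi-Cayley graphs is to decide whether a given graph is quasi-Cayley. Its group
version is to decide whether a transitive group, given by generators, contains a sharply transitive set. The latter
question has long been studied for individual groups. For instance, in the case of the symmetric group of degree $n$ acting
on ordered pairs of distinct points, it asks for a projective plane of order $n$. The main tool for proving nonexistence is
to write the all-ones matrix as an unknown combination of the permutation matrices of the group and to show that this
linear system has no solution modulo a prime; see M\"uller and Nagy~\cite{MN}.\medskip

We know of no earlier hardness result for either version. The closest results concern the existence of a single
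fixed-point-free element, which is NP-complete for automorphism groups of graphs~\cite{Lub} and for groups given by
generators~\cite{CW}. The reductions there store the variables and constraints of an instance in different orbits, and the
problem itself is trivial for transitive groups. For Cayley graphs, the complexity of recognition is stated as open
in~\cite{FKKN}, whereas circulant graphs can be recognized in polynomial time~\cite{EP}. In the present paper we settle
the quasi-Cayley problem in both versions. (Our reduction does not settle the problem for Cayley graphs.)

\begin{theorem}\label{graphs}
The recognition problem for quasi-Cayley graphs is NP-complete. For a suitable constant $d$, it remains NP-hard
for connected vertex-transitive graphs of valency at most $d$.
\end{theorem}

\begin{theorem}\label{groups}
The problem of deciding whether a transitive permutation group given by generators contains a sharply transitive set
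is NP-complete, even for solvable groups.
\end{theorem}

In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no family of obstructions verifiable in polynomial time accounts for
all transitive groups without sharply transitive sets.\medskip

Both theorems come from a stronger statement. For a transitive group $G$ on $\Omega$, put
$$
\kappa(G)=\min\{|S|/|\Omega|:\ S\subseteq G\text{ is transitive}\}.
$$
Thus a vertex-transitive graph $\Gamma$ is quasi-Cayley if and only if $\kappa(\aut(\Gamma))=1$.

\begin{theorem}\label{gap}
For every integer $\lambda\ge1$ there is a constant $d$ such that, given a connected vertex-transitive graph $\Gamma$ of
valency at most $d$, it is NP-hard to distinguish the cases
$$
\kappa(\aut(\Gamma))=1\qquad\text{and}\qquad\kappa(\aut(\Gamma))>\lambda.
$$
The same holds with $\aut(\Gamma)$ replaced by a transitive solvable group given by generators.
\end{theorem}

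The only deep result used in the proof is the following theorem of Dinur, Regev and Smyth~\cite{DRS}.
A hypergraph is {\it $c$-colorable} if its vertices can be colored with $c$ colors so that no edge is monochromatic.

\begin{theorem}[\cite{DRS}]\label{drs}
For every integer $c\ge2$, it is NP-hard to distinguish the $2$-colorable $3$-uniform hypergraphs from
those that are not $c$-colorable.
\end{theorem}

Let us describe the reduction. The hypergraph has to be stored in the automorphism group of a graph of polynomial size
all of whose vertices look alike. Our graph is built from a system of local linear equations over $\F_3$. The hypergraph
enters the coefficients of these equations as a multilinear form of logarithmic degree. Translating the argument changes
such a form only by terms of smaller degree, and these terms can be absorbed by a change of unknowns. This makes the graph
vertex-transitive. Globally, however, the equations determine the form, and they force one unknown function to be a prescribed
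convolution of another. The convolution is chosen so that boundedly many solutions without a common zero of the former function exist
only if the hypergraph has bounded chromatic number.\medskip

Several ingredients are standard. The passage from a linear system to a graph is in the spirit of Cai, F\"urer and
Immerman~\cite{CFI}. Asking for few codewords without a common zero is the critical problem of Crapo and Rota~\cite{CR}.
Graphical regular representations of dihedral groups go back to Watkins~\cite{Wat}. For bounded independence by means
of polynomials and for the method of conditional expectations we refer to~\cite{AS}.\medskip

Throughout the paper, graphs are finite, simple and undirected, permutations act on the right, and $F=\F_3$.

\section{Auxiliary statements}

\subsection{Structures and graphs}
By a {\it structure} $\cX$ we mean a finite set $\Omega$ with a list of irreflexive binary relations $R_1,\ldots,R_m$; the
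group $\aut(\cX)$ consists of the permutations preserving each of them. In the {\it underlying graph} of $\cX$, two points are
adjacent if they form, in some order, a pair of one of the relations.

\begin{lemma}\label{grr}
Let $k\ge7$ and $D=\langle a,b\mid a^k=b^2=(ab)^2=1\rangle$. Every automorphism of the Cayley graph $\Delta$ of $D$ with
edges $\{z,zs\}$, $s\in\{a,a^{-1},b,ab,a^3b\}$, is a left multiplication.
\end{lemma}

\begin{proof}
Put $u_i=a^i$ and $v_i=a^ib$. The edges of $\Delta$ are $u_iu_{i+1}$, $v_iv_{i+1}$, $u_iv_i$, $u_iv_{i+1}$ and $u_iv_{i+3}$, and
its triangles are $u_iv_iv_{i+1}$ and $u_iu_{i+1}v_{i+1}$. So the edges lying in two triangles form the Hamilton cycle
$v_0,u_0,v_1,u_1,\ldots$\,. A nontrivial automorphism fixing $u_0$ would be a reflection of this cycle. It would take the neighbor
$v_3$ of $u_0$ to $v_{-2}$, which is not a neighbor of $u_0$.
\end{proof}

\begin{lemma}\label{tograph}
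Fix $m$ and $d$. Let $\cX$ be a structure with $m$ relations such that $\aut(\cX)$ is transitive and the underlying graph is
connected and of valency at most $d$. Then one can construct in polynomial time a connected vertex-transitive graph $\Gamma$,
of valency bounded in terms of $m$ and $d$, such that $\kappa(\aut(\Gamma))=\kappa(\aut(\cX))$.
\end{lemma}

\begin{proof}
The {\it type} $c(x,y)$ of a pair of adjacent points records which relations contain $(x,y)$ and which contain $(y,x)$.
There are at most $4^m$ types. Take $D$ and $\Delta$ as in Lemma~\ref{grr}, where $k$ is the least odd number greater than
$4^m+d+6$. Then $D$ has trivial center. Using reflections for the symmetric types and rotations for the others, assign to
the types $c$ distinct elements $z_c\in D$ so that $z_{c(y,x)}=z_{c(x,y)}^{-1}$.

The vertex set of $\Gamma$ is $\Omega\times D$. On each {\it layer} $\{x\}\times D$ put the complement of $\Delta$.
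For adjacent $x,y$ and all $z\in D$, join $(x,z)$ to $(y,zz_{c(x,y)})$. This graph is connected and has valency at most $2k+d$.
The group $\aut(\cX)\times D$ acts on it by automorphisms, with $D$ acting by left multiplications.

Let $\gamma\in\aut(\Gamma)$. Two vertices of one layer have at least $2k-12>2d$ common neighbors, whereas two vertices of
different layers have at most $2d$. Hence $\gamma$ permutes the layers, and by Lemma~\ref{grr} it has the form
$(x,z)\mapsto(x',a_xz)$ with $a_x\in D$. If $x,y$ are adjacent, then so are $x',y'$. Moreover, for $c=c(x,y)$ and $c'=c(x',y')$ we have
$a_yzz_c=a_xzz_{c'}$, that is,
$$
a_x^{-1}a_y=z\,(z_{c'}z_c^{-1})\,z^{-1}\quad\text{for all }z\in D.
$$
Thus $z_{c'}z_c^{-1}$ is central, whence $c=c'$ and $a_x=a_y$. By connectedness, $\aut(\Gamma)=\aut(\cX)\times D$.
A subset $S$ of this group is transitive if and only if for each $a\in D$ the set $\{\sigma:(\sigma,a)\in S\}$
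is transitive on $\Omega$. This gives the required equality.
\end{proof}

\subsection{Sums with signs}
Let $E$ be a finite field of characteristic $2$ and $\tr:E\to\F_2$ the trace. Denote by $V_t$ the additive group of the
functions
$$
E\to\F_2,\quad z\mapsto\tr Q(z),
$$
where $Q$ runs over the polynomials over $E$ of degree less than $t$.

\begin{lemma}\label{signs}
Let $L\ge1$, let $Z$ be a subspace of $F^L$, and let $a_z\in Z$ for $z\in E$. Suppose that each nonzero linear functional on $Z$ is
nonzero on $a_z$ for at least $2L$ elements $z$. Then there is $v\in V_{4L}$ such that
$$
\sum_{z\in E}(-1)^{v(z)}a_z=0.
$$
\end{lemma}

\begin{proof}
First choose signs $\eta_z=\pm1$ independently and uniformly at random, and put $a(\eta)=\sum_z\eta_za_z$. If $\zeta$ is a
primitive complex cube root of unity and $\ell\in Z^*$, then the expectation of $\zeta^{\ell(\eta_za_z)}$ is $1$ when
$\ell(a_z)=0$ and $-1/2$ otherwise. Therefore
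$$
\Pr(a(\eta)=0)=\frac1{|Z|}\sum_{\ell\in Z^*}\mathbb E\,\zeta^{\ell(a(\eta))}\ge\frac{1-3^L2^{-2L}}{|Z|}>0.
$$
It follows that the function
$$
\Phi:\{\pm1\}^E\to F,\qquad\Phi(\eta)=\prod_{j=1}^L\bigl(1-a(\eta)_j^2\bigr),
$$
which is the indicator of the event $a(\eta)=0$, is not identically zero. It is an $F$-linear combination of the monomials
$\eta_I=\prod_{z\in I}\eta_z$ with $|I|\le2L$.

Now substitute $\eta_z=(-1)^{v(z)}$. Each $\eta_I$ becomes a homomorphism $V_{4L}\to F^\times$, and these homomorphisms are
pairwise distinct. Indeed, the symmetric difference of two such sets $I$ has at most $4L$ points, and by interpolation the
elements of $V_{4L}$ take arbitrary prescribed values on it. Distinct characters are linearly independent, so $\Phi$ remains
nonzero after the substitution.
\end{proof}

\subsection{Universal labelings}
Let $\cH$ be a nonempty $3$-uniform hypergraph, and let $N$ be the total number of its vertices and edges. Let $e$ be a prime
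and $E$ a field of order $q=2^e\ge eN+2$. All orbits of the Frobenius map $z\mapsto z^2$ on $E\setminus\F_2$ have length $e$.
We identify the vertices of $\cH$ with elements of $E\setminus\F_2$ lying in pairwise distinct orbits. The images of $\cH$ under
the powers of the Frobenius map are then $e$ disjoint copies of $\cH$.

Denote by $W$ the set consisting of the vertices of these copies and of the element~$1$; note that $0\notin W$. A {\it block}
is an edge of one of the copies or a singleton contained in $W$. The set $\cB$ of all blocks has $r=eN+1$ elements and is
invariant under the Frobenius map.

\begin{lemma}\label{label}
Fix $s\ge1$. Given $\cH$, one can construct in polynomial time a prime $e\ge5$, a field $E$ as above and the table of a mapping
$B:E\to\cB$ such that
\begin{enumerate}
\item[(B1)] $B(z^2)=\{w^2:\ w\in B(z)\}$ for all $z\in E$,
\item[(B2)] for any set $I\subseteq E$ with $|I|\le s$ and any blocks $B_z$, $z\in I$, there is $y\in E$ such that
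$B(y+z)=B_z$ for all $z\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be the least prime such that $2^e\ge N^{2s}$ and $e\ge e_0$, where $e_0\ge5$ is a sufficiently large constant depending
on $s$. Then $q\ge\max(s,eN+2)$, and by Bertrand's postulate $q$ is bounded by a polynomial in $N$. It suffices to satisfy (B2)
for $|I|=s$.

Put $B(0)=B(1)=\{1\}$. For one representative of each remaining Frobenius orbit choose a block independently and uniformly at
random, and extend the choice by (B1). Fix $I$ and the blocks $B_z$. Call $y\in E$ {\it good} if the elements of $y+I$ lie outside
$\F_2$ and in pairwise distinct orbits. For $0<j<e$, the additive map $y\mapsto y^{2^j}+y$ has kernel $\F_2$. So an equation
$(y+z)^{2^j}=y+z'$ has at most two solutions, and at most
$$
2s+s(s-1)(e-1)\le s^2e
$$
elements are not good. Furthermore, for a given $y$ there are at most $s^2e$ elements $y'$ such that $y+I$ and $y'+I$ meet a
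common orbit. Hence we can greedily select $b=\lceil q/(s^2e)\rceil-1$ good elements $y$ for which the sets $y+I$ involve pairwise
disjoint sets of orbits.

Each selected element satisfies the condition in (B2) with probability $r^{-s}$, and these events are independent. Thus the
expected number of choices of $I$ and $(B_z)$ for which all selected elements fail is at most
$$
(qr)^s\exp(-br^{-s}).
$$
Since $r^s\le(2e)^s\sqrt q$, this number is less than $1$ when $e_0$ is large enough.

Finally, fix the random blocks one at a time, each time choosing a value that does not increase the conditional expectation.
This expectation is a sum of at most $(qr)^s$ products of $b$ explicit rational factors, so it is computable in polynomial time.
At the end it is an integer less than $1$, and (B2) holds.
\end{proof}

\section{Reduction to linear systems}

\begin{definition}
A linear system $\cL$ of rank $k$ on a finite set $X$ consists of a list $M$ of fixed-point-free permutations of $X$, called
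moves, that generate a transitive group, and of subspaces $U_{\omega,\mu}\le F^k\times F^k$ for $\omega\in X$, $\mu\in M$.
A solution of $\cL$ is a mapping $\psi:X\to F^k$ such that
$$
(\psi(\omega),\psi(\omega^\mu))\in U_{\omega,\mu}\quad\text{for all }\omega\in X,\ \mu\in M.
$$
\end{definition}

We associate with $\cL$ a structure $\cX(\cL)$ on $X\times F^k$. The sets $\{\omega\}\times F^k$ are its {\it fibers}.
One relation consists of the pairs of distinct points of the same fiber. In addition, each move $\mu$ gives two relations:
the set of all pairs $((\omega,a),(\omega^\mu,b))$, and the set of such pairs with $(a,b)\in U_{\omega,\mu}$. The underlying graph
is connected and has valency at most $(2|M|+1)3^k$. Every solution $\psi$ defines an automorphism
$(\omega,a)\mapsto(\omega,a+\psi(\omega))$, called the {\it translation} by $\psi$.

\begin{theorem}\label{crit}
Let $G\le\aut(\cX(\cL))$ be a transitive group containing all translations. Then
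\begin{enumerate}
\item if there are $k$ solutions whose values at each point form a basis of $F^k$, then $\kappa(G)=1$;
\item if for any $L$ solutions there is a point at which their values do not span $F^k$, then $\kappa(G)>L/3^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
The group $G$ permutes the fibers, and so induces a transitive group $H$ on $X$. It centralizes the transitive group
generated by the moves. Therefore $H$ is regular.

For (1), let $T$ be the group generated by the translations by the given solutions. It has order $3^k$ and is regular on
every fiber. For each $h\in H$ choose $\gamma_h\in G$ inducing $h$. The union of the cosets $T\gamma_h$ is a transitive set
of size $3^k|X|$.

For (2), let $S\subseteq G$ be transitive, and let $S_h$ be the set of its elements inducing $h\in H$. Fix $\gamma\in G$ inducing $h$.
For $\sigma\in S_h$, the automorphism $\sigma\gamma^{-1}$ fixes every fiber. Hence it takes the graph of the zero solution to the
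graph of a solution $\psi_\sigma$. Given $\omega\in X$ and $a\in F^k$, some $\sigma\in S$ takes $(\omega,0)$ to $(\omega,a)^\gamma$. By the
regularity of $H$ we have $\sigma\in S_h$, and then $\psi_\sigma(\omega)=a$. Thus the values of the solutions $\psi_\sigma$, $\sigma\in S_h$,
exhaust $F^k$ at every point. It follows that $|S_h|>L$ for all $h$, and so $|S|>L|X|$.
\end{proof}

\section{Convolution systems}\label{conv}

In this section $e\ge5$ is a prime, $E$ is a field of order $q=2^e$, $t\ge1$, and $V=V_t$. Fix a normal basis
$\{\varepsilon_i\}_{i\in\Z_e}$ of $E$ over $\F_2$, so that $\varepsilon_{i+1}=\varepsilon_i^2$ and $\tr\varepsilon_i=1$. Put
$$
C=E\times E,\qquad K=\F_2\times\F_2,\qquad P=F^{\Z_e\times K}.
$$
For $c=(u,y)\in C$, write $u=\sum u_i\varepsilon_i$ and $y=\sum y_i\varepsilon_i$, and set $c_i=(u_i,y_i)\in K$ and $c^2=(u^2,y^2)$.
Thus $(c^2)_{i+1}=c_i$. An element $p\in P$ is regarded as a matrix $(p_{i,k})$ with rows indexed by $\Z_e$. Define
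$$
m_c(p)=\prod_{i\in\Z_e}p_{i,c_i},\qquad c\in C.
$$
Denote by $J$ the space of all sums $\sum_iA_i$, where $A_i:P\to F$ does not depend on the $i$th row.

\begin{lemma}\label{mono}
The functions $m_c$, $c\in C$, are linearly independent modulo $J$. For any $p'\in P$, the function $p\mapsto m_c(p+p')-m_c(p)$
belongs to $J$.
\end{lemma}

\begin{proof}
Fix $c$. For $I\subseteq\Z_e$, let $p^I$ have entries $1$ at the positions $(i,c_i)$, $i\in I$, and $0$ elsewhere. The functional
$A\mapsto\sum_I(-1)^{e-|I|}A(p^I)$ vanishes on $J$ and on $m_d$ for $d\ne c$, and equals $1$ on $m_c$. This proves the first
statement. For the second, expand the product $m_c(p+p')$; every term other than $m_c(p)$ omits a row of $p$.
\end{proof}

Let $X=P\times V\times C\times\Z_e$. We define $t+7$ moves by their effect on a point $\omega=(p,v,c,i)$ with $c=(u,y)$:
\begin{itemize}
\item $\rho$ replaces $i$ by $i+1$;
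\item $\pi_k$, where $k\in K$, adds $1$ to the entry $p_{i,c_i+k}$;
\item $\varphi_1$ adds $\varepsilon_i$ to $u$, and $\varphi_2$ adds $\varepsilon_i$ to $y$;
\item $\nu_j$, where $0\le j<t$, adds the function $z\mapsto\tr(\varepsilon_i(z+y)^j)$ to $v$.
\end{itemize}
The last function equals $1$ at $z=y+1$, so no move has a fixed point. For fixed $y$, these functions generate $V$ as $i$ and $j$ vary.
It follows that the moves generate a transitive group.

Now let $\theta:C\to F$ satisfy $\theta(c^2)=\theta(c)$ for all $c$. Put
$$
\tau_0(p,c)=m_c(p),\qquad\tau_1(p,c)=\sum_{d\in C}\theta(d)\,m_{c+d}(p).
$$
The {\it convolution system} $\cL(\theta)$ is the following linear system of rank $7$ on $X$. The coordinates of the vector at $\omega$ are
denoted by $g,f,\sigma,\alpha,\beta_1,\beta_2,\delta$, and those of the vector at $\omega^\mu$ by the same letters with primes.
The subspace $U_{\omega,\mu}$ is given by the equations
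\begin{align}
&\mu=\rho:&&g'=g,\quad f'=f,\quad\sigma'=\sigma+\alpha+\beta_1+\beta_2+\tau_1g-\tau_0f,\label{eqrho}\\
&\mu=\pi_k:&&g'=g,\quad f'=f,\quad\alpha'=\alpha,\label{eqpi}\\
&\mu=\varphi_j:&&\beta_j'=-\beta_j,\label{eqphi}\\
&\mu=\nu_j:&&g'=-g\ \text{ if }j=0,\qquad g'=g\ \text{ if }j>0,\label{eqnu}
\end{align}
where $\tau_0$ and $\tau_1$ are evaluated at $(p,c)$. The coordinate $\delta$ is unconstrained.

\begin{theorem}\label{sym}
One can find, in time polynomial in $|X|$ for fixed $t$, generators of a solvable group $G\le\aut(\cX(\cL(\theta)))$ that contains all
translations and is transitive on the set of fibers.
\end{theorem}

\begin{proof}
Consider the following permutations of $X$:
\begin{enumerate}
\item[(a)] $(p,v,c,i)\mapsto(p+p',v+v',c,i)$, where $p'\in P$ and $v'\in V$;
\item[(b)] $(p,v,c,i)\mapsto(\tilde p,\tilde v,c+c',i)$, where $c'=(u',y')\in C$, $\tilde p_{l,k}=p_{l,k+c'_l}$ and $\tilde v(z)=v(z+y')$;
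\item[(c)] $(p,v,c,i)\mapsto(\tilde p,\tilde v,c^2,i+1)$, where $\tilde p_{l+1,k}=p_{l,k}$ and $\tilde v(z^2)=v(z)$.
\end{enumerate}
In (c) we have $\tilde v\in V$ because $\tr(a^2)=\tr(a)$. Each of these permutations commutes with every move. This is immediate from the
definitions; for (c) and $\nu_j$ one uses the identity
$\tr(\varepsilon_i(z+y)^j)=\tr(\varepsilon_{i+1}(z^2+y^2)^j)$. Together they generate a transitive group isomorphic to
$(P\times V)\rtimes(C\rtimes\Z_e)$, which is solvable. Let us lift them to automorphisms.

In case (b) we have $m_{d+c'}(\tilde p)=m_d(p)$, and in case (c) we have $m_{d^2}(\tilde p)=m_d(p)$. Since $\theta(d^2)=\theta(d)$, both
permutations preserve $\tau_0$ and $\tau_1$. So they lift by acting identically on $F^7$.

In case (a), put $\Delta_j(p,c)=\tau_j(p+p',c)-\tau_j(p,c)$ for $j=0,1$. By Lemma~\ref{mono},
$$
-e\,\Delta_j(p,c)=\sum_{i\in\Z_e}A_j(p,c,i),
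$$
where $A_j(p,c,i)$ does not depend on the $i$th row of $p$. The sum of $A_j+\Delta_j$ over $i\in\Z_e$ is zero. Hence there is a function
$T_j$ with
$$
T_j(p,c,i+1)-T_j(p,c,i)=A_j(p,c,i)+\Delta_j(p,c),\qquad i\in\Z_e.
$$
Map the fiber over $\omega=(p,v,c,i)$ to the fiber over its image by
$$
\tilde\sigma=\sigma+T_1g-T_0f,\qquad\tilde\alpha=\alpha+A_1g-A_0f,
$$
where the coefficients are evaluated at $(p,c,i)$ and the other five coordinates are unchanged. Equations \eqref{eqphi} and
\eqref{eqnu} are not affected. Equations~\eqref{eqpi} are preserved, because $\pi_k$ changes only the $i$th row of $p$. Finally,
\eqref{eqrho} implies
$$
\tilde\sigma'=\tilde\sigma+\tilde\alpha+\beta_1+\beta_2+(\tau_1+\Delta_1)g-(\tau_0+\Delta_0)f,
$$
which is the last equation of \eqref{eqrho} at the image of $\omega$. Thus we obtain a permutation that maps every relation into itself,
and hence an automorphism.

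Let $G$ be generated by these lifts and by the translations. A basis of the solution space and the functions $A_j$, $T_j$ can be found by
linear algebra. Every element of $G$ maps fibers to fibers by affine maps with unitriangular linear parts. So the kernel of the action of $G$
on $X$ is a $3$-group, and $G$ is solvable.
\end{proof}

\begin{theorem}\label{sol}
Functions $g,f:X\to F$ are the first two coordinates of a solution of $\cL(\theta)$ if and only if they depend only on $(v,c)$ and
\begin{equation}\label{gf}
g(v,c)=(-1)^{v(y)}\xi(c),\qquad f(v,c)=\sum_{d\in C}\theta(d)\,g(v,c+d)
\end{equation}
for some function $\xi:C\to F$, where $c=(u,y)$.
\end{theorem}

\begin{proof}
Take a solution. By \eqref{eqrho} and \eqref{eqpi}, the functions $g$ and $f$ depend neither on $i$ nor on $p$. The move $\nu_j$ changes
$v(y)$ exactly when $j=0$. Therefore \eqref{eqnu} says that $(-1)^{v(y)}g$ is invariant under all $\nu_j$, and so it does not depend on $v$.
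This gives the first formula.

Next, fix $p$ and $v$, and sum the last equation of \eqref{eqrho} over all $c$ and $i$. The terms with $\sigma$ cancel, and so do the terms with
$\beta_1$ and $\beta_2$, by \eqref{eqphi}. By \eqref{eqpi}, the sum of the terms with $\alpha$, as a function of $p$, belongs to $J$. Since $e\ne0$
in $F$, the space $J$ contains
\begin{equation}\label{total}
\sum_{c\in C}(\tau_1g-\tau_0f)=\sum_{c\in C}\Bigl(\,\sum_{d\in C}\theta(d)g(v,c+d)-f(v,c)\Bigr)m_c.
\end{equation}
The second formula now follows from Lemma~\ref{mono}.

Conversely, suppose that \eqref{gf} holds, and fix $p$ and $v$. By \eqref{total}, the function $\tau_1g-\tau_0f$ on $C$ has sum zero. The graph on $C$
in which $c$ is joined to $c+(\varepsilon_i,0)$ and $c+(0,\varepsilon_i)$, $i\in\Z_e$, is connected. So every function with sum zero is a linear combination
of differences of the indicators of adjacent vertices. Collecting these differences by direction, we find $\beta_1$ and $\beta_2$ that
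satisfy~\eqref{eqphi} and
$$
\sum_{i\in\Z_e}(\beta_1+\beta_2)(p,v,c,i)=-e\,(\tau_1g-\tau_0f)(p,v,c).
$$
Put $\alpha=\delta=0$. The increments prescribed for $\sigma$ by \eqref{eqrho} then sum to zero on every cycle of $\rho$. Hence $\sigma$ exists.
\end{proof}

\begin{lemma}\label{four}
There are four solutions of $\cL(\theta)$ with $g=f=0$ whose coordinates $(\sigma,\alpha,\beta_1,\beta_2)$ form a basis of $F^4$ at every point.
\end{lemma}

\begin{proof}
Choose $\eta_0,\ldots,\eta_{e-1}\in\{\pm1\}$ with sum zero in $F$: take three of them equal to $1$ and the others in opposite pairs. The required
solutions are given by
\begin{gather*}
\sigma=1;\qquad\qquad\sigma=\eta_0+\cdots+\eta_{i-1},\quad\alpha=\eta_i;\\
\beta_1=-\alpha=(-1)^{u_i};\qquad\qquad\beta_2=-\alpha=(-1)^{y_i},
\end{gather*}
where in each case the remaining coordinates are zero. The matrix of their values is triangular with nonzero diagonal.
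\end{proof}

\section{Proof of Theorem~\ref{gap}}

Fix $\lambda$, and define the constants
$$
L=3^7\lambda,\qquad t=4L,\qquad n_0=2L\cdot3^L,\qquad s=(L+1)n_0.
$$
We reduce from the problem in Theorem~\ref{drs} with $3^L$ colors. Given a hypergraph $\cH$, construct $E$, $W$ and $B$ by
Lemma~\ref{label}. For $w\in E$, let $\chi_w(u)=(-1)^{\tr(wu)}\in F$. Since $q$ is invertible in $F$, we may put
$$
\theta(u,z)=q^{-1}\sum_{w\in B(z)}\chi_w(u).
$$
By (B1) we have $\theta(c^2)=\theta(c)$. Let $\cL=\cL(\theta)$ and $\cX=\cX(\cL)$, and let $G$ be the group in Theorem~\ref{sym}. A normal basis
of $E$ can be found by exhaustive search, and $|X|\le81^eq^{t+2}e\le q^{t+10}$. So all these objects are constructed in polynomial time.\medskip

The characters $\chi_w$ form a basis of $F^E$. Hence an arbitrary function $\xi:C\to F$ can be written as
$\xi(u,z)=\sum_{w\in E}x_z(w)\chi_w(u)$ with $x_z(w)\in F$. By the orthogonality of characters, formulas~\eqref{gf} become
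\begin{align}
g(v,u,y)&=(-1)^{v(y)}\sum_{w\in E}x_y(w)\chi_w(u),\notag\\
f(v,u,y)&=\sum_{z\in E}(-1)^{v(z)}\sum_{w\in B(y+z)}x_z(w)\chi_w(u).\label{ff}
\end{align}
By Theorem~\ref{sol}, the first two coordinates of every solution have this form, and every family of coefficients $x_z(w)$ occurs.\medskip

We use two special choices of coefficients. If every $x_z$ is the indicator of $\{0\}$, then $g=\pm1$ and $f=0$ everywhere, because
$0\notin W$. Denote a corresponding solution by $\psi_*$. If $x_0$ is the indicator of a set $W'\subseteq W$ and $x_z=0$ for $z\ne0$, we obtain a
solution $\psi_{W'}$ with
\begin{equation}\label{single}
f(v,u,y)=(-1)^{v(0)}\sum_{w\in B(y)\cap W'}\chi_w(u).
\end{equation}
Blocks are nonempty, so at any given point this value is nonzero for a suitable singleton $W'$. Taking into account $\psi_*$,
Lemma~\ref{four} and the free coordinate $\delta$, we see that the values of the solutions at any point span $F^7$. Thus the translations are
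transitive on every fiber, and both $G$ and $\aut(\cX)$ are transitive.

\begin{lemma}\label{yes}
If $\cH$ is $2$-colorable, then there are seven solutions of $\cL$ whose values at each point form a basis of $F^7$.
\end{lemma}

\begin{proof}
Color all copies of $\cH$ properly with two colors, and color the element $1$ arbitrarily. Let $W_1$ and $W_2$ be the color classes. Every
block meets one of them in exactly one element. By \eqref{single}, at each point at least one of $\psi_{W_1}$ and $\psi_{W_2}$ has $f\ne0$.
Adjoin $\psi_*$ and the four solutions of Lemma~\ref{four}. At each point, the first six coordinates of these seven solutions form a
$7\times6$ matrix of rank $6$. Since $\delta$ is unconstrained, its values can be chosen at each point so as to complete this matrix to a
nonsingular one.
\end{proof}

\begin{lemma}\label{no}
If $\cH$ is not $3^L$-colorable, then the $f$-coordinates of any $L$ solutions of $\cL$ have a common zero.
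\end{lemma}

\begin{proof}
Combine the coefficients of the given solutions into vectors $x_z(w)\in F^L$. Then \eqref{ff} gives the vector of their $f$-coordinates.

We first construct a set $E_0\subseteq E$ and a subspace $Z\le F^L$ such that
\begin{equation}\label{inv}
x_z(w)\in Z\quad\text{for all }z\in E\setminus E_0,\ w\in W.
\end{equation}
Start with $E_0=\varnothing$ and $Z=F^L$. Say that $z\in E\setminus E_0$ {\it detects} a functional $\ell\in Z^*$ if $\ell(x_z(w))\ne0$ for some
$w\in W$. If a nonzero $\ell$ is detected by fewer than $n_0$ elements, add these elements to $E_0$ and replace $Z$ by $\ker\ell$. This preserves
\eqref{inv} and decreases $\dim Z$. After at most $L$ steps we have $|E_0|\le Ln_0$, and every nonzero $\ell\in Z^*$ is detected by at least $n_0$
elements.

Now we prescribe some blocks. For $z\in E_0$, the mapping $w\mapsto x_z(w)$ colors $\cH$ with at most $3^L$ colors. Let $B_z$ be a
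monochromatic edge. Since $F$ has characteristic $3$,
\begin{equation}\label{zero}
\sum_{w\in B_z}x_z(w)=0,\qquad z\in E_0.
\end{equation}
Next, for each nonzero $\ell\in Z^*$ choose $2L$ elements that detect $\ell$. There are fewer than $3^L$ such functionals and $n_0=2L\cdot3^L$, so the
chosen elements can be taken pairwise distinct. If $z$ is chosen for $\ell$, let $B_z=\{w\}$, where $w\in W$ and $\ell(x_z(w))\ne0$.

Altogether at most $Ln_0+n_0=s$ blocks have been prescribed. By (B2), there is $y\in E$ such that $B(y+z)=B_z$ for all of them. Put
$$
a_z=\sum_{w\in B(y+z)}x_z(w),\qquad z\in E.
$$
By \eqref{inv} and \eqref{zero}, every $a_z$ belongs to $Z$. By construction, each nonzero $\ell\in Z^*$ is nonzero on at least $2L$ of these
vectors. Lemma~\ref{signs} gives $v\in V$ such that $\sum_z(-1)^{v(z)}a_z=0$. By \eqref{ff}, this sum is $f(v,0,y)$.
\end{proof}

Let us apply Theorem~\ref{crit} to the groups $G$ and $\aut(\cX)$. If $\cH$ is $2$-colorable, then by Lemma~\ref{yes} both have $\kappa=1$.
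If $\cH$ is not $3^L$-colorable, then by Lemma~\ref{no} both have $\kappa>L/3^7=\lambda$. Since $G$ is solvable, the statement on groups follows
from Theorem~\ref{drs}. The structure $\cX$ has $2t+15$ relations, and its underlying graph is connected and has valency at most $(2t+15)3^7$.
These numbers depend only on $\lambda$. So the statement on graphs follows from Lemma~\ref{tograph}.\qed

\section{Proof of Theorems~\ref{graphs} and~\ref{groups}}

A sharply transitive set on $n$ points is a list of $n$ permutations, and its sharp transitivity can be checked in polynomial time. One can also
check in polynomial time whether a permutation is an automorphism of a given graph, and whether it belongs to a group given by
generators~\cite{FHL}. Thus both problems belong to NP. Their NP-hardness, with the stated restrictions, is the case $\lambda=1$ of
Theorem~\ref{gap}.\qed

\begin{thebibliography}{99}

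\bibitem{AS}
N.~Alon and J.~H.~Spencer, {\it The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{CFI}
J.-Y.~Cai, M.~F\"urer and N.~Immerman, {\it An optimal lower bound on the number of variables for graph identification},
Combinatorica {\bf 12} (1992), 389--410.

\bibitem{CW}
P.~J.~Cameron and T.~Wu, {\it The complexity of the weight problem for permutation and matrix groups},
Discrete Math. {\bf 310} (2010), 408--416.

\bibitem{CR}
H.~H.~Crapo and G.-C.~Rota, {\it On the Foundations of Combinatorial Theory: Combinatorial Geometries}, MIT Press, 1970.

\bibitem{DRS}
I.~Dinur, O.~Regev and C.~Smyth, {\it The hardness of $3$-uniform hypergraph coloring}, Combinatorica {\bf 25} (2005), 519--535.

\bibitem{EP}
S.~Evdokimov and I.~Ponomarenko, {\it Circulant graphs: recognizing and isomorphism testing in polynomial time},
St.~Petersburg Math.~J. {\bf 15} (2004), 813--835.

\bibitem{FKKN}
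J.~Fiala, P.~Klav\'{\i}k, J.~Kratochv\'{\i}l and R.~Nedela, {\it Algorithmic aspects of regular graph covers}, arXiv:1609.03013.

\bibitem{FHL}
M.~Furst, J.~Hopcroft and E.~Luks, {\it Polynomial-time algorithms for permutation groups}, Proc. 21st FOCS (1980), 36--41.

\bibitem{Gau}
G.~Gauyacq, {\it On quasi-Cayley graphs}, Discrete Appl. Math. {\bf 77} (1997), 43--58.

\bibitem{Lub}
A.~Lubiw, {\it Some NP-complete problems similar to graph isomorphism}, S
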